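# A short proof of universality for generalized Jacobi measures on compact sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danka determined the scaling limits of the Christoffel function and the Christoffel–Darboux kernel of a regular measure at a power singularity, in the bulk or at a hard edge of an arbitrary compact support. We give a short proof of all four of his theorems. It rests on one comparison inequality between the kernels of two regular measures with different supports. The inequality is proved by damping a polynomial with an exponential factor and applying Hermite's interpolation formula.

## 1. Introduction

All measures below are finite and positive, with compact support in $\mathbb R$ of positive logarithmic capacity. Let $\mu$ have support $E$ and orthonormal polynomials $p_k^\mu$. Write $\|\cdot\|_\mu$ for the norm of $L^2(\mu)$, and put
$$K_n^\mu(z,z')=\sum_{k=0}^{n-1}p_k^\mu(z)p_k^\mu(z'),\qquad \lambda_n(\mu,x)=\frac1{K_n^\mu(x,x)}.$$
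Let $\rho_E$ be the equilibrium measure of $E$, and $\omega_E$ its density in the interior of $E$. The Green function of the support is
$$g_\mu(z)=\int\log|z-t|\,d\rho_E(t)-\log\operatorname{cap}E .$$
The measure is *regular* (in the sense of Stahl and Totik) if, for every sequence of polynomials $P_n$ of degree $n$, one has $\limsup_n(|P_n(x)|/\|P_n\|_\mu)^{1/n}\le1$ for all $x\in E$ outside a set of capacity zero.

For $\alpha>-1$ and $a,b>0$, the limit kernels are given in terms of Bessel functions by
$$\mathbb L_\alpha^*(a,b)=(ab)^{\frac{1-\alpha}2}\,\frac{J_{\frac{\alpha+1}2}(a)J_{\frac{\alpha-1}2}(b)-J_{\frac{\alpha+1}2}(b)J_{\frac{\alpha-1}2}(a)}{2(a-b)},$$
$$\mathbb J_\alpha^*(a,b)=(ab)^{-\frac\alpha2}\,\frac{J_\alpha(\sqrt a)\sqrt b\,J_\alpha'(\sqrt b)-J_\alpha(\sqrt b)\sqrt a\,J_\alpha'(\sqrt a)}{2(a-b)}.$$
Both extend to entire functions on $\mathbb C^2$, and both are positive when $a=b\in\mathbb R$; see (11) below.

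**Theorem 1.** *Let $\mu$ be regular with support $E$, let $\alpha>-1$, and let $w$ be continuous at $x_0$ with $w(x_0)>0$. The following limits hold uniformly for $(a,b)$ in compact subsets of $\mathbb C^2$.*

**Bulk.** *Suppose $d\mu=w(x)|x-x_0|^\alpha dx$ in a neighbourhood of $x_0$. With $\sigma=\pi\omega_E(x_0)$,*
$$\frac1{n^{\alpha+1}}K_n^\mu\Big(x_0+\frac an,\,x_0+\frac bn\Big)\longrightarrow\frac{\sigma^{\alpha+1}}{w(x_0)}\,\mathbb L_\alpha^*(\sigma a,\sigma b).\tag{1}$$

**Edge.** *Suppose that, for some $\varepsilon>0$, $d\mu=w(x)|x-x_0|^\alpha dx$ on $(x_0-\varepsilon,x_0]$ and $E\cap(x_0,x_0+\varepsilon)=\varnothing$. With $M=\lim_{x\uparrow x_0}\sqrt2\,\pi\sqrt{x_0-x}\;\omega_E(x)$,*
$$\frac1{(2n^2)^{\alpha+1}}K_n^\mu\Big(x_0-\frac a{2n^2},\,x_0-\frac b{2n^2}\Big)\longrightarrow\frac{M^{2\alpha+2}}{w(x_0)}\,\mathbb J_\alpha^*(M^2a,M^2b).\tag{2}$$

This contains the four main theorems of Danka [1]. Taking $a=b$ real and inverting gives his Theorems 1.1 and 1.2, the locally uniform asymptotics of $\lambda_n(\mu,x_0+a/n)$ and $\lambda_n(\mu,x_0-a/(2n^2))$. Dividing (1) and (2) by their values at $a=b=0$ gives his Theorems 1.3 and 1.4, the universality limits.

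### Previous work

For $\alpha=0$ in the bulk, the Christoffel asymptotics are due to Máté, Nevai and Totik [11] on an interval and to Totik [17] on general sets. Universality for regular measures is due to Lubinsky [8] on an interval, and to Simon [14] and Totik [18] on more general sets.

At an endpoint of an interval, (2) was proved by Kuijlaars and Vanlessen [7] for analytically modified Jacobi weights and by Lubinsky [9] for regular measures. For general supports, Lubinsky [10] reduced edge universality to its diagonal case. Danka and Totik [2] obtained the case $a=b=0$ for supports with finitely many components.

Danka's proof [1] of the full theorem has three stages:

1. A Riemann–Hilbert analysis treats a model measure.
2. Polynomial inverse images transfer the diagonal asymptotics to general sets. The upper and lower bounds need separate arguments, and Ancona's theorem is used for supports that are irregular for the Dirichlet problem.
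3. The off-diagonal limit follows from normal families, entire functions of Cartwright class, sampling series and zero spacing estimates in the bulk, and from [10] at the edge.

The most general universality theorem for power singularities is that of Eichinger, Lukić and Woracek [4], following Eichinger, Lukić and Simanek [3]. Using canonical systems and chains of de Branges spaces, they give necessary and sufficient local conditions, with no regularity assumption. Their limits are taken at a scale defined through $K_n^\mu(x_0,x_0)$. To deduce Theorem 1 from their theorem one still needs the asymptotics of that quantity, which is the work of stage 2.

### What is new

Theorem 1 is Danka's, and we do not recover the greater generality of [4]. The contribution here is the proof, together with the comparison inequality on which it rests (Theorem 2), which to my knowledge is new.

That inequality replaces stages 2 and 3. It does not distinguish the bulk from the edge. It gives the upper and lower bounds by exchanging the two measures, and it controls complex off-diagonal values directly. The support is never approximated, and no subsequential limit has to be identified. Stage 1 is replaced by a Riemann sum of Jacobi polynomials.

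The ingredients have precedents. Comparison with a model measure is Lubinsky's idea [8]. Our damping factor plays the role of the usual fast decreasing polynomials. Estimating Hermite's formula by a Green function is the method of the Bernstein–Walsh theorem [20]; related tools are used for sup-norm inequalities in [6]. Norms of linear combinations of point evaluations are also used to identify a limit kernel by Huang [5], for symmetric convex bodies.

### Facts used

Besides basic complex analysis and the explicit formulas for Jacobi polynomials and Bessel functions, we use three textbook facts.

**(F1)** The function $g_\mu$ is nonnegative and locally bounded on $\mathbb C$, and $g_\mu(\bar z)=g_\mu(z)$. It is positive and harmonic off $E$. It tends to $0$ at every point of a nondegenerate closed interval contained in $E$ [12, Chapters 3 and 4].

**(F2)** If $\mu$ is regular, then $\frac1n\log|p_n^\mu|\to g_\mu$ uniformly on compact sets disjoint from the convex hull of $E$. This is one of the standard equivalent definitions of regularity [15, Theorem 3.1.1]; see also [13, Theorem 1.10].

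**(F3)** A measure whose support is an interval, and whose density is positive almost everywhere on it, is regular (Erdős–Turán; see [13, Theorem 1.11]).

We use Harnack's inequality in the following form. If $h$ is positive and harmonic in the disc with centre $x+i\varrho$ and radius $\varrho$, then
$$h(x+iy)\ge\frac y{2\varrho}\,h(x+i\varrho)\qquad(0<y\le\varrho).\tag{3}$$

## 2. The comparison inequality

For $z_1,z_2\in\mathbb C$ define the Hermitian matrix
$$\mathbf K_n^\mu(z_1,z_2)=\big[K_n^\mu(z_i,\bar z_j)\big]_{i,j=1}^2 .$$
Inequalities between such matrices are inequalities between quadratic forms.

**Theorem 2.** *Let $\mu,\nu$ be regular measures, and let $0<\theta<\theta_0$ and $0<C_0<C$. Suppose that*
$$\theta_0\,g_\nu(z)\le g_\mu(z)\ \text{ for nonreal $z$ near }0,\qquad \mu\le C_0\,\nu\ \text{ on a neighbourhood of }0.\tag{4}$$
*Then there are $r>0$ and $n_0$ such that*
$$\mathbf K_m^\nu(z_1,z_2)\le C\,\mathbf K_n^\mu(z_1,z_2)$$
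*whenever $n\ge n_0$, $1\le m\le\theta n$ and $|z_1|,|z_2|\le r$.*

*Proof.* For $v\in\mathbb C^2$, expansion in the orthonormal basis gives
$$\sum_{i,j}v_i\bar v_jK_n^\mu(z_i,\bar z_j)=\sum_{k<n}\big|v_1p_k^\mu(z_1)+v_2p_k^\mu(z_2)\big|^2=\max_{\substack{\deg P<n\\ \|P\|_\mu=1}}\big|v_1P(z_1)+v_2P(z_2)\big|^2,$$
and likewise for $\nu$. So let $Q$ be a polynomial with $\deg Q<m$ and $\|Q\|_\nu=1$. It suffices to find a polynomial $P$ with
$$\deg P<n,\qquad P(z_1)=Q(z_1),\qquad P(z_2)=Q(z_2),\qquad\|P\|_\mu^2\le C.\tag{5}$$

**Step 1: a contour.** Choose $\delta\in(0,1)$ so that the two inequalities in (4) hold within the square $|\operatorname{Re}z|,|\operatorname{Im}z|\le\delta$. Choose $R>1$ so that both supports lie in $(-R,R)$. Put
$$B=\sup\{\theta g_\nu(x+iy):|x|\le R,\ |y|\le1\},\qquad A=(B+1)/\delta^4 .$$
For $0<\eta\le\delta$, let $\Gamma$ be the positively oriented boundary of the rectangle $|x|\le R$, $|y|\le\eta$. We claim that, for small $\eta$,
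$$\theta g_\nu(t)-g_\mu(t)-A\operatorname{Re}t^4<0\qquad(t\in\Gamma).\tag{6}$$
For $t=x+iy\in\Gamma$ we have $\operatorname{Re}t^4\ge x^4-6R^2\eta^2$. There are two cases.

- If $|x|\ge\delta$, the left side of (6) is at most $B-A\delta^4+6AR^2\eta^2=-1+6AR^2\eta^2$.
- If $|x|<\delta$, then $|y|=\eta$. By (3), $g_\mu(t)\ge c_0\eta$, where $c_0=\frac12\min_{|x|\le1}g_\mu(x+i)>0$. By (4), the left side of (6) is at most $-(1-\theta/\theta_0)c_0\eta+6AR^2\eta^2$.

Both bounds are negative for small $\eta$. Fix such an $\eta$.

Now set
$$\phi(t)=(t-z_1)(t-\bar z_1)(t-z_2)(t-\bar z_2).$$
Then $\phi\ge0$ on $\mathbb R$, and $\phi(t)\to t^4$ uniformly on bounded sets as $z_1,z_2\to0$. Both Green functions are continuous on the compact set $\Gamma$, which misses the supports. Hence there are $c>0$ and $r\in(0,\eta)$ such that, whenever $|z_1|,|z_2|\le r$,
$$\theta g_\nu-g_\mu-A\operatorname{Re}\phi\le-c\ \text{ on }\Gamma,\qquad B-A\phi\le-c\ \text{ on }[-R,R]\setminus(-\delta,\delta).\tag{7}$$
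All $o(n)$ and $o(1)$ terms below are uniform in $Q$, $m$, $z_1$, $z_2$ and the point of evaluation.

**Step 2: damping.** By (F2), for each $\varepsilon>0$ there is $D_\varepsilon$ such that $|p_k^\nu|\le D_\varepsilon e^{k(g_\nu+\varepsilon)}$ on $\Gamma$ for all $k$. Since $m\le\theta n$, the Cauchy–Schwarz inequality gives
$$|Q(t)|\le\Big(\sum_{k<m}|p_k^\nu(t)|^2\Big)^{1/2}\le e^{n\theta g_\nu(t)+o(n)}\qquad(t\in\Gamma).\tag{8}$$
By the maximum principle, $|Q|\le e^{nB+o(n)}$ on $[-R,R]$.

Consider the entire function
$$F=Q\,e^{-An\phi}.$$
It agrees with $Q$ at $z_1$ and $z_2$. On $[-\delta,\delta]$ we have $|F|\le|Q|$ and $\mu\le C_0\nu$. On the rest of $[-R,R]$ we have $|F|\le e^{-cn+o(n)}$ by (7). Therefore
$$\|F\|_\mu^2\le C_0+o(1).$$

**Step 3: interpolation.** Let $W(t)=(t-z_1)(t-z_2)\,p_{n-2}^\mu(t)$. This polynomial has degree $n$, and $\|W\|_\mu\le(R+1)^2$. By (F2) and $r<\eta$, we have $|W|=e^{ng_\mu+o(n)}$ on $\Gamma$. Together with (7) and (8), this gives
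$$|F/W|\le e^{-cn+o(n)}\quad\text{on }\Gamma.\tag{9}$$
Define $P$ by Hermite's formula,
$$P(z)=\frac1{2\pi i}\int_\Gamma\frac{W(t)-W(z)}{t-z}\,\frac{F(t)}{W(t)}\,dt .$$
It is a polynomial of degree less than $n$. For $z$ inside $\Gamma$, Cauchy's formula gives
$$F(z)-P(z)=\frac{W(z)}{2\pi i}\int_\Gamma\frac{F(t)}{W(t)}\,\frac{dt}{t-z}.$$
In particular $P(z_j)=F(z_j)=Q(z_j)$ for $j=1,2$.

The support of $\mu$ lies inside $\Gamma$ at a positive distance from it. So (9) gives $|F-P|\le e^{-cn+o(n)}|W|$ on the support, and hence $\|F-P\|_\mu=o(1)$. Thus $\|P\|_\mu^2\le C_0+o(1)$, and (5) holds for all large $n$. ∎

## 3. The Green function near the singular point

The next lemma is standard. It will supply the first hypothesis in (4).

**Lemma 3.** *Suppose that, for some $\delta>0$, the set $E\cap(-\delta,\delta)$ is either $(-\delta,\delta)$ or $[0,\delta)$. Put $\ell=1$ in the first case and $\ell=2$ in the second. Then*
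$$\lim_{\zeta\to0,\ \operatorname{Im}\zeta>0}\frac{g_\mu(\zeta^\ell)}{\operatorname{Im}\zeta}=\sigma_E\in(0,\infty),\qquad\text{where}\quad \sigma_E=\begin{cases}\pi\omega_E(0),&\ell=1,\\[2pt] \lim_{x\downarrow0}2\pi\sqrt x\,\omega_E(x),&\ell=2.\end{cases}$$

*Proof.* Write $\zeta=\xi+i\tau$. By (F1), the function $G(\zeta)=g_\mu(\zeta^\ell)$ is positive and harmonic in a small upper half-disc centred at $0$, and tends to zero on its diameter. By Schwarz reflection it extends harmonically to the whole disc. Hence $G(\zeta)/\tau\to\partial_\tau G(0)$ as $\zeta\to0$. This limit is positive by (3).

To identify it, note that
$$\partial_yg_\mu(x+iy)=\int\frac{y\,d\rho_E(t)}{(x-t)^2+y^2}$$
is $\pi$ times the Poisson integral of $\rho_E$. It therefore tends weakly to $\pi\rho_E$ as $y\downarrow0$. On an open interval contained in $E$, reflection shows that $g_\mu$ is smooth up to the real axis from above. So $\rho_E$ has there the continuous density $\omega_E(x)=\pi^{-1}\partial_yg_\mu(x+i0)$. The chain rule gives $\partial_\tau G(\xi)=\pi\ell\,\xi^{\ell-1}\omega_E(\xi^\ell)$ for small $\xi>0$. Now let $\xi\downarrow0$. ∎

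The equilibrium densities of $[-1,1]$ and $[0,1]$ are $1/(\pi\sqrt{1-x^2})$ and $1/(\pi\sqrt{x(1-x)})$. So $\sigma_E=\ell$ for these two sets.

## 4. The two model measures

This section is a classical computation. It consists of the integral form of the Bessel kernel (cf. [19]), the Mehler–Heine limit, and the quadratic transformation of Jacobi polynomials [16].

For $\beta>-1$ define the entire functions
$$\Phi_\beta(z)=z^{-\beta/2}J_\beta(\sqrt z)=2^{-\beta}\sum_{j\ge0}\frac{(-z/4)^j}{j!\,\Gamma(j+\beta+1)},\qquad I_\beta(a,b)=\frac14\int_0^1t^\beta\,\Phi_\beta(ta)\Phi_\beta(tb)\,dt .$$
The series shows that $\Phi_\beta'=-\frac12\Phi_{\beta+1}$ and $\frac d{dt}\big[t^{\beta+1}\Phi_{\beta+1}(ta)\big]=\frac12t^\beta\Phi_\beta(ta)$. Integrating the derivative of $t^{\beta+1}\Phi_{\beta+1}(ta)\Phi_\beta(tb)$ over $[0,1]$ gives
$$\tfrac12\,\Phi_{\beta+1}(a)\Phi_\beta(b)=I_\beta(a,b)-b\,I_{\beta+1}(a,b).\tag{10}$$
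Since $xJ_\beta'(x)=\beta J_\beta(x)-xJ_{\beta+1}(x)$, the definitions of the limit kernels can be written as
$$\mathbb J_\beta^*(a,b)=\frac{a\Phi_{\beta+1}(a)\Phi_\beta(b)-b\Phi_{\beta+1}(b)\Phi_\beta(a)}{2(a-b)},$$
$$\mathbb L_{2\beta+1}^*(a,b)=\frac{a\Phi_{\beta+1}(a^2)\Phi_\beta(b^2)-b\Phi_{\beta+1}(b^2)\Phi_\beta(a^2)}{2(a-b)}.$$
Substituting (10) yields
$$\mathbb J_\beta^*(a,b)=I_\beta(a,b),\qquad\mathbb L_{2\beta+1}^*(a,b)=I_\beta(a^2,b^2)+ab\,I_{\beta+1}(a^2,b^2).\tag{11}$$
In particular both kernels are entire, symmetric, real on $\mathbb R^2$, and positive on the real diagonal.

**Lemma 4.** *Let $\alpha>-1$. For $\ell=1$, let $d\nu=|x|^\alpha dx$ on $[-1,1]$ and $L=\mathbb L_\alpha^*$. For $\ell=2$, let $d\nu=x^\alpha dx$ on $[0,1]$ and $L=\mathbb J_\alpha^*$. Then, locally uniformly on $\mathbb C^2$,*
$$(\ell n)^{-\ell(\alpha+1)}\,K_n^\nu\Big(\frac a{(\ell n)^\ell},\frac b{(\ell n)^\ell}\Big)\longrightarrow L(a,b).$$

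*Proof.* Let $\beta>-1$, and let $K_n^{(\beta)}$ be the kernel of $x^\beta dx$ on $[0,1]$. By [16, (4.3.3) and (4.21.2)], the orthonormal polynomials of this measure are, up to sign,
$$q_k^{(\beta)}(x)=\sqrt{2k+\beta+1}\;P_k^{(\beta,0)}(1-2x)=\sqrt{2k+\beta+1}\,\sum_{j=0}^k\frac{c_{kj}\,(-x)^j}{j!\,\Gamma(j+\beta+1)},$$
where
$$c_{kj}=\frac{\Gamma(k+\beta+1)}{k!}\prod_{i=1}^j(k+\beta+i)(k+1-i).$$
For fixed $j$ we have $c_{kj}\sim k^{\beta+2j}$ as $k\to\infty$. For all $j\le k$ we have $0<c_{kj}\le D^{j+1}(k+1)^{\beta+2j}$, with $D$ depending only on $\beta$. So we may pass to the limit term by term. For $0<s<1$ and $k=\lfloor sn\rfloor$, this gives
$$f_n(s,a):=(2n)^{-\beta-1/2}\,q_k^{(\beta)}\Big(\frac a{4n^2}\Big)\longrightarrow s^{\beta+1/2}\,\Phi_\beta(s^2a),$$
uniformly for bounded $a$.

Since $s<(k+1)/n\le1$, the same bound shows that, for bounded $a$, $|f_n(s,a)|^2$ is at most a constant times the integrable function $\max(1,s^{2\beta+1})$. By dominated convergence and the substitution $t=s^2$,
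$$(2n)^{-2\beta-2}K_n^{(\beta)}\Big(\frac a{4n^2},\frac b{4n^2}\Big)=\frac12\int_0^1f_n(s,a)f_n(s,b)\,ds\longrightarrow I_\beta(a,b)\tag{12}$$
locally uniformly. With $\beta=\alpha$ and (11), this is the case $\ell=2$.

For $\ell=1$ take $\beta=(\alpha-1)/2$. Then $\int_{-1}^1f(x^2)|x|^\alpha dx=\int_0^1f(t)\,t^\beta dt$. Hence the polynomials $q_k^{(\beta)}(x^2)$ and $x\,q_k^{(\beta+1)}(x^2)$ are the orthonormal polynomials of $\nu$, up to sign. Therefore
$$K_n^\nu(x,y)=K_{\lceil n/2\rceil}^{(\beta)}(x^2,y^2)+xy\,K_{\lfloor n/2\rfloor}^{(\beta+1)}(x^2,y^2).$$
Put $x=a/n$ and $y=b/n$, and multiply by $n^{-\alpha-1}=n^{-2\beta-2}$. By (12) and (11), the result converges locally uniformly to $I_\beta(a^2,b^2)+ab\,I_{\beta+1}(a^2,b^2)=\mathbb L_\alpha^*(a,b)$. ∎

## 5. Proof of Theorem 1

Change variables by $x\mapsto x-x_0$ in the bulk case ($\ell=1$) and by $x\mapsto x_0-x$ in the edge case ($\ell=2$). Divide $\mu$ by $w(x_0)$, which multiplies its kernel by $w(x_0)$. These operations preserve regularity.

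Let $\nu$ and $L$ be as in Lemma 4. The measure $\nu$ is regular by (F3). Near $0$ we now have $d\mu=w\,d\nu$, with $w(x)\to1$ as $x\to0$. In particular the two supports agree near $0$, so Lemma 3 applies to both. It gives
$$\frac{g_\mu(z)}{g_\nu(z)}\longrightarrow\kappa:=\frac{\sigma_E}\ell\qquad(z\to0,\ z\notin\mathbb R).$$
Here $\sigma_E=\sigma$ in the bulk and $\sigma_E=\sqrt2\,M$ at the edge.

Fix $s>1$, and put $m_-=\lfloor\kappa n/s\rfloor$ and $m_+=\lceil s\kappa n\rceil$. Apply Theorem 2 with $\theta=\kappa/s$ and $C=s$. Then apply it with the two measures exchanged, $\theta=1/(s\kappa)$ and $C=s$. In both applications (4) holds with $\theta_0=\sqrt s\,\theta$ and $C_0=\sqrt s$. For all large $n$, and all $z_1,z_2$ in a fixed disc about $0$, we obtain
$$s^{-1}\,\mathbf K_{m_-}^\nu(z_1,z_2)\ \le\ \mathbf K_n^\mu(z_1,z_2)\ \le\ s\,\mathbf K_{m_+}^\nu(z_1,z_2).\tag{13}$$

Let $h_n=(\sigma_En)^{-\ell}$. Take $z_j=h_na_j$, with $a_1,a_2$ in a fixed compact set, and multiply (13) by $h_n^{\alpha+1}$. Since $h_n(\ell m_\pm)^\ell\to s^{\pm\ell}$, Lemma 4 shows that the two outer matrices converge uniformly to
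$$s^{\pm(1+\ell(\alpha+1))}\,\big[L(s^{\pm\ell}a_i,\,s^{\pm\ell}\bar a_j)\big]_{i,j=1}^2 .$$
As $s\downarrow1$, both of these tend uniformly to $\mathbf L=[L(a_i,\bar a_j)]_{i,j=1}^2$.

For Hermitian matrices $X\le Y\le Z$, the operator norm satisfies $\|Y-\mathbf L\|\le\max(\|X-\mathbf L\|,\|Z-\mathbf L\|)$. Letting first $n\to\infty$ and then $s\downarrow1$, we conclude that
$$h_n^{\alpha+1}\,\mathbf K_n^\mu(h_na_1,h_na_2)\longrightarrow\mathbf L$$
uniformly. The $(1,2)$ entry, with $a_1=a$ and $a_2=\bar b$, reads
$$h_n^{\alpha+1}K_n^\mu(h_na,h_nb)\longrightarrow L(a,b)\qquad\text{locally uniformly on }\mathbb C^2 .$$

In the bulk, $h_n=1/(\sigma n)$; replace $(a,b)$ by $(\sigma a,\sigma b)$. At the edge, $h_n=1/(2M^2n^2)$; replace $(a,b)$ by $(M^2a,M^2b)$. Undoing the normalizations gives (1) and (2). ∎
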